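\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\f}{\mathbb F}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}

\begin{document}

\title[Classification of Rational Functions of Degree Four]{Classification of Rational Functions of Degree Four over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two rational functions are equivalent if one is obtained from the other by composing on both sides with functions of degree one. Over finite fields, the equivalence classes are known up to degree three. We classify the rational functions of degree four over every finite field, including characteristics two and three, by an explicit list that meets each class exactly once. The underlying normal forms and equivalence criteria hold over every field of characteristic different from two and over every perfect field of characteristic two. The proof rests on a quadratic covariant. It needs neither a computer search nor prior knowledge of the number of classes. We also give a weaker reduction theorem for degree five.
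\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic $p\ge0$, and identify $\pgl(2,K)$ with the group of degree one elements of $K(X)$. Nonconstant $f,g\in K(X)$ are \emph{equivalent}, written $f\sim g$, if $g=\psi\circ f\circ\phi$ with $\phi,\psi\in\pgl(2,K)$. Equivalent functions share their ramification and monodromy and, when $K=\f_q$, their value distribution. A list of the classes therefore reduces many questions about functions of a given degree to the inspection of normal forms.

Degrees one and two are easy. Degree three over $\f_q$ was classified by Mattarei and Pizzato \cite{MP} for even $q$, and by Hou, Peng, Qiang and Zhao \cite{HPQZ} for odd $q$. The closely related orbits of lines in $\mathrm{PG}(3,q)$ under the group of the twisted cubic were determined, for odd $q$, in \cite{KPP,KP}. The proof in \cite{HPQZ} separates sufficiently many classes, with the help of the Hasse--Weil bound and a computer, and then appeals to Hou's formula \cite{Hou} for the number $\mathfrak N(q,n)$ of classes of degree $n$.

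In degree four there are about $q^3$ classes, against about $2q$ in degree three. To our knowledge, only special families among them have been classified: polynomials \cite{Hou}, permutations of $\mathbb P^1(\f_q)$ \cite{DZ,Hou4}, and families with Galois closure of genus at most one \cite{Fan0,Fan1}. Over $\mathbb C$, the corresponding pencils of binary quartics were studied by Wall \cite{Wall}. Our main result is the full classification.

\begin{thm}\label{main}
Let $q$ be any prime power. Every rational function of degree four over $\f_q$ is equivalent to exactly one entry of Tables~\ref{tbI} and~\ref{tbII}, and every entry has degree four.
\end{thm}

The tables come from normal forms and exact equivalence criteria over a general field (Theorems~\ref{TI}, \ref{TII}, \ref{TII2}, \ref{TIII} and \ref{TIII2}). \emph{Our only standing assumption is that $K$ is perfect if $p=2$.}

We do not normalize the ramification points, of which there may be six. Instead we attach to $f$ a binary quadratic form $H(f)$, and distinguish three classes.
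\begin{itemize}
\item[(I)] $H(f)$ has two distinct roots.
\item[(II)] $H(f)$ is nonzero and has a double root.
\item[(III)] $H(f)=0$.
\end{itemize}
The form $H$ is the classical third transvectant of the numerator and the denominator, scaled so that it survives in every characteristic. A quartic covariant plays a similar role for pencils of cubics in \cite{KPP}. Once the roots of $H(f)$ are in standard position, the resulting equations on $f$ can be solved explicitly. For instance, when the roots are $0$ and $\infty$, the main family of solutions is
\[
\frac{cX^4+2aX^2+X+b}{aX^4+X^3+2bX^2+d},
\]
and a general member is determined up to equivalence by $ab$, $cd$ and $b^3c+a^3d$.

Section~\ref{sH} introduces $H$. Sections~\ref{sI}--\ref{sIII} treat the three classes, and Section~\ref{sS} assembles and counts the representatives. Section~\ref{s5} reduces degree five, for $p=0$ or $p\ge7$, to degree four and to the action of small explicit groups. We do not obtain an irredundant list in degree five or higher. An example closes the paper.

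Let $V_n$ be the space of polynomials of degree at most $n$, regarded as binary forms of degree $n$. Thus a polynomial of degree $n-k$ has the root $\infty$ with multiplicity $k$. The substitution $\phi=(aX+b)/(cX+d)$ acts on $V_n$, up to a scalar, by $P^\phi=(cX+d)^nP(\phi)$. A \emph{pencil} is a two-dimensional subspace of $V_n$. If $f=P/Q$ has degree $n$ and is in lowest terms, put $\cS(f)=\langle P,Q\rangle$, as in \cite{Hou,HPQZ}. These are exactly the pencils without a common root in $\mathbb P^1(\overline K)$. We have $f\sim g$ if and only if $\cS(g)=\cS(f)^\phi$ for some $\phi\in\pgl(2,K)$.

\section{The Covariant $H$}\label{sH}

For $P=\sum P_iX^i$ and $Q=\sum Q_iX^i$ in $V_4$, put $\pi_{ij}=P_iQ_j-P_jQ_i$ and
\begin{equation}\label{H}
H(P,Q)=(2\pi_{03}-\pi_{12})+(8\pi_{04}-\pi_{13})X+(2\pi_{14}-\pi_{23})X^2\in V_2 .
\end{equation}
A change of basis of $\langle P,Q\rangle$ multiplies $H$ by a nonzero scalar. So $H(f):=H(P,Q)$ is defined up to such a scalar for $f=P/Q$ of degree four.

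\begin{lem}\label{cov}
For every $\phi\in\pgl(2,K)$ we have $H(P^\phi,Q^\phi)=cH(P,Q)^\phi$ with $c\in K^*$.
\end{lem}

\begin{proof}
It suffices to consider generators. The substitution $tX$ multiplies $\pi_{ij}$ by $t^{i+j}$ and gives $t^3H(tX)$. The substitution $1/X$ replaces $\pi_{ij}$ by $-\pi_{4-j,4-i}$ and gives $-X^2H(1/X)$. Finally, evaluation on pairs of monomials shows that
\[
6H(P,Q)=2(PQ'''-P'''Q)-3(P'Q''-P''Q').
\]
Hence $H$ commutes with translations in characteristic zero. That statement is a polynomial identity over $\mathbb Z$, so it holds in every characteristic.
\end{proof}

Consequently each of Classes I, II and III is a union of equivalence classes.

\section{Class I}\label{sI}

\subsection{Overview}
Let $L$ be either a separable quadratic extension of $K$ or the \emph{split} algebra $K\times K$. Denote its conjugation by a bar, and put
\[
\N x=x\bar x,\qquad \Tr x=x+\bar x,\qquad L^1=\{t\in L:\N t=1\}.
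\]
In the split case, an element of $L$ occurring as a coefficient of a function is read as its first component. Thus $x$ and $\bar x$ are then two independent elements of $K$.

Set $\mu=X$ if $L$ is split. If $L$ is a field, fix $\theta\in L\setminus K$ and set $\mu=(X-\theta)/(X-\bar\theta)$; this coordinate is also used in \cite[\S4]{Hou}. For $P=\sum_{i=0}^4P_iX^i$ with $P_i\in L$, define
\[
P^*=\sum_{i=0}^4\bar P_iX^{4-i},\qquad [P]_L=\mu^{-1}\circ\frac{P}{P^*}\circ\mu .
\]
Call $f\in K(X)$ of degree four \emph{$L$-reduced} if the pencil $W=\cS(f\circ\mu^{-1})$ satisfies
\begin{equation}\label{red}
2\pi_{03}=\pi_{12},\qquad 2\pi_{14}=\pi_{23},\qquad 8\pi_{04}\ne\pi_{13}.
\end{equation}

\begin{lem}\label{Lred}
Every function in Class I is equivalent to an $L$-reduced function, for a unique $L$. Two $L$-reduced functions are equivalent if and only if their pencils $W$ are related by a substitution $tX$ or $t/X$ with $t\in L^1$. If $L$ is a field, then $W^*=W$, and $[P]_L\in K(X)$.
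\end{lem}

\begin{proof}
Condition \eqref{red} says that the roots of $H(f)$ are $\mu^{-1}(0)$ and $\mu^{-1}(\infty)$. The group $\pgl(2,K)$ is transitive on pairs of distinct rational points, and on $L\setminus K$ when $L$ is a field. This proves the first claim. By Lemma~\ref{cov}, an equivalence $\phi$ between $L$-reduced functions has $\mu\circ\phi\circ\mu^{-1}=tX$ or $t/X$. This settles the split case.

If $L$ is a field, then $\bar\mu=1/\mu$. For $F\in L(X)$ it follows that
\begin{align*}
F\circ\mu\in K(X)&\iff \bar F(X)=F(1/X),\\
\mu^{-1}\circ F\circ\mu\in K(X)&\iff \bar F(X)=1/F(1/X).
\end{align*}
The first line gives $W^*=W$. The condition in the second line holds for $F=P/P^*$, and it holds for $F=tX^{\pm1}$ exactly when $\N t=1$.
\end{proof}

On a pencil $\langle P,P^*\rangle$, the substitution $tX$ with $t\in L^1$ amounts to replacing $P$ by $P(tX)$. The substitution $1/X$ amounts to conjugating the coefficients of $P$.

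\subsection{The invariants $u,v,w$}
For $\alpha,\gamma\in L$, put
\begin{equation}\label{uvw}
u=\N\alpha,\qquad v=\N\gamma,\qquad w=\Tr(\bar\alpha^3\gamma).
\end{equation}
We also use the abbreviations
\begin{equation}\label{R}
\begin{gathered}
m=v-u-1,\qquad y=u^2+uv-u-w,\\
R=16y^2-(8m^2+36m+27)y+m^3(m+1).
\end{gathered}
\end{equation}

\begin{lem}\label{res}
For $P=\gamma X^4+2\alpha X^2+X+\bar\alpha$, the resultant of the quartic forms $P$ and $P^*$ is $\pm R$.
\end{lem}

\begin{proof}
Treat $\alpha,\bar\alpha,\gamma,\bar\gamma$ as independent variables over $\mathbb C$, and let $\rho$ be the resultant. A common root at $0$ or $\infty$ forces two variables to vanish, so it accounts for no component of the hypersurface $\rho=0$. Any other common root can be moved to $1$ by a scaling
\[
(\alpha,\bar\alpha,\gamma,\bar\gamma)\mapsto(t\alpha,t^{-1}\bar\alpha,t^3\gamma,t^{-3}\bar\gamma),
\]
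which preserves $u,v,w$. With $s=\alpha+\bar\alpha$, the condition $P(1)=P^*(1)=0$ reads
\[
\gamma=-(1+s+\alpha),\qquad \bar\gamma=-(1+s+\bar\alpha).
\]
This is a plane, so the hypersurface $\rho=0$ is irreducible. On the plane, $m=2s^2+3s$ and $y=s^3+s^4$, and substitution gives $R=0$.

At $\alpha=\bar\alpha=0$ we have $\pm\rho=v(v-1)^3=R$. This is not a proper power, so $\rho$ is irreducible and divides $R$. Both polynomials have degree eight. The same specialization now gives $\rho=\pm R$, which is an identity over $\mathbb Z$.
\end{proof}

\subsection{Normal forms}

\begin{thm}\label{TI}
Up to equivalence, the functions in Class I are the following. The last three subclasses occur only for $p\ne2$.
\begin{itemize}
\item[(I-a)] $[\gamma X^4+2\alpha X^2+X+\bar\alpha]_L$, where $\alpha,\gamma\in L$ and $(8m+9)R\ne0$.
\item[(I-b)] $[1+\alpha X+(1+\sigma)\zeta X^2-\alpha\zeta X^3]_L$, where $\alpha\in L^*$, $\zeta=\alpha/\bar\alpha$, $\sigma\in L$, $\Tr\sigma=0$ and $\sigma^2+4\N\alpha\ne0$.
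\item[(I-c)] $[1+\beta X^2]_L$, where $\beta\in L$ and $\N\beta\ne1$.
\item[(I-d)] $X^4+bX^2+cX$, where $b\in K$ and $c\in K^*$.
\end{itemize}
Functions with different subclasses or different $L$ are inequivalent. In the first three subclasses, equivalence is generated by simultaneous conjugation of the parameters and, respectively, by
\[
(\alpha,\gamma)\mapsto(t\alpha,t^3\gamma),\qquad
(\alpha,\sigma)\mapsto(t\alpha,\sigma),\qquad
\beta\mapsto t^2\beta\qquad(t\in L^1).
\]
In \textup{(I-d)} it is given by $(b,c)\mapsto(t^2b,t^3c)$, $t\in K^*$.
\end{thm}

\begin{proof}
We determine the pencils $W$ of all $L$-reduced functions. The vanishing of $\pi_{13}$ is preserved by the substitutions $tX^{\pm1}$.

\medskip
\textbf{Case 1.} Assume $\pi_{13}\ne0$. Then $W$ has a unique basis
\[
P=P_0+X+P_2X^2+P_4X^4,\qquad Q=Q_0+Q_2X^2+X^3+Q_4X^4.
\]
We have $Q=P^*$. For a field $L$ this follows from uniqueness and $W^*=W$; for split $L$ it merely names the coefficients of $Q$. The two equations in \eqref{red} become $Q_2=2P_0$ and $P_2=2Q_4$. So $P$ has the shape (I-a). Here
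\[
8\pi_{04}-\pi_{13}=8(u-v)-1=-(8m+9),
\]
and by Lemma~\ref{res} the function has degree four exactly when $R\ne0$. The normalized polynomial $t^{-1}P(tX)$ has parameters $(t\alpha,t^3\gamma)$. Lemma~\ref{Lred} gives the equivalence criterion.

\medskip
\textbf{Case 2.} Assume $\pi_{13}=0$. Then $p\ne2$ and $\pi_{04}\ne0$. As before, $W$ has a unique basis $P,P^*$ with $P=1+\alpha X+\beta X^2+\gamma X^3$. The conditions on $W$ are
\begin{equation}\label{sys}
2\bar\alpha=\alpha\bar\beta-\beta\bar\gamma,\qquad
2\alpha=\beta\bar\alpha-\gamma\bar\beta,\qquad
\alpha\bar\alpha=\gamma\bar\gamma .
\end{equation}
Multiplying the first equation by $\gamma$ and using the other two gives $\bar\alpha\gamma=-\alpha^2$. Likewise $\alpha\bar\gamma=-\bar\alpha^2$. Hence, as an element of $L$, $\alpha$ is either a unit or zero.

Suppose that $\alpha$ is a unit. Then \eqref{sys} is equivalent to $\gamma=-\alpha\zeta$ and $\Tr(\beta/\zeta)=2$, which is the shape (I-b). We find that
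\[
P+\zeta^2P^*=(1+\zeta X^2)^2.
\]
At a root $x$ of $1+\zeta X^2$ we have $P(x)=2\alpha x-\sigma$. The product of the two values is $\sigma^2+4\N\alpha$, which gives the condition for degree four.

Suppose that $\alpha=\bar\alpha=0$. Then \eqref{sys} reads $\beta\bar\gamma=\gamma\bar\beta=\gamma\bar\gamma=0$. If $\gamma=\bar\gamma=0$, we get (I-c), and there is a common root exactly when $\N\beta=1$. Otherwise $L$ is split. After conjugating if necessary, $\bar\gamma\ne0$ and $\beta=\gamma=0$. Then $W=\langle1,X^4+\bar\beta X^2+\bar\gamma X\rangle$, which is (I-d).

Throughout Case 2, the substitution $tX$ sends $(\alpha,\beta,\gamma)$ to $(t\alpha,t^2\beta,t^3\gamma)$, and $1/X$ conjugates the parameters. Both preserve the three alternatives, and $t/X$ does not preserve the normalization chosen in (I-d). The criteria follow from Lemma~\ref{Lred}.
\end{proof}

\begin{rmk}\rm
In (I-a), suppose that $u\ne0$ and $w^2\ne4u^3v$. Then $u$ determines $\alpha$ up to $L^1$. The polynomial $T^2-wT+u^3v$ determines $L$, and it determines $\bar\alpha^3\gamma$ up to conjugation. So $(u,v,w)$ is a complete invariant of these functions over $K$.
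\end{rmk}

\subsection{Representatives over $\f_q$}\label{choices}
Let $K=\f_q$, so that $L$ is $\f_q\times\f_q$ or $\f_{q^2}$. We fix the following data for the rest of the paper.
\begin{itemize}
\item Primitive elements $\nu$ of $\f_q$ and $\xi$ of $\f_{q^2}$, and an element $\tau\in\f_q$ of absolute trace $1$.
\item The transversal $\cC_j=\{\nu^i:0\le i<\kappa_j\}$ of the $j$th powers in $\f_q^*$, where $\kappa_j=\gcd(j,q-1)$.
\item The order $\ell$ and a generator $\omega$ of $L^1$. For split $L$, these are $q-1$ and $(\nu,\nu^{-1})$. For $L=\f_{q^2}$, they are $q+1$ and $\xi^{q-1}$.
\item For each $L$ and $u\in\f_q^*$, an element $\alpha_u\in L$ of norm $u$. Put $\zeta_u=\alpha_u/\bar\alpha_u$.
\end{itemize}

\begin{table}[ht]
\caption{Class I. Here $L$ takes both values, and parameters lie in $\f_q$ unless stated otherwise. Rows I-a are subject to $(8m+9)R\ne0$; see \eqref{R}. The other rows occur only for odd $q$.}\label{tbI}
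\renewcommand{\arraystretch}{1.4}\small\centering
\begin{tabular}{c|l|l}
\hline
class&representative&parameters\\ \hline
I-a&$[\alpha_u^3zX^4+2\alpha_uX^2+X+\bar\alpha_u]_L$&$u\ne0$; $z\in L$ up to conjugation;\\
&&\quad $(v,w)=(u^3\N z,\,u^3\Tr z)$\\
&$(cX^4+2X^2+X)/(X^4+X^3+d)$&$d\ne0$; $(u,v,w)=(0,cd,d)$\\
&$[v^{-1}\alpha_v^3\omega^kX^4+X]_L$&$v\ne0$, $u=w=0$; $k=0$, and also $k=1$ if $3\mid\ell$\\ \hline
I-b&$[1+\alpha_uX+(1+\sigma)\zeta_uX^2-\alpha_u\zeta_uX^3]_L$&$u\ne0$; $\sigma\in L$ up to sign, $\Tr\sigma=0$, $\sigma^2\ne-4u$\\ \hline
I-c&$[1+\alpha_v\omega^kX^2]_L$&$v\ne0,1$; $k=0$, and also $k=1$ if $v$ is a square\\
&$[1]_L$;\quad $X^4+cX^2$&$c\in\cC_2$\\ \hline
I-d&$X^4+c(X^2+X)$&$c\ne0$\\
&$X^4+cX$&$c\in\cC_3$\\ \hline
\end{tabular}
\end{table}

\begin{prop}\label{PI}
Table~\ref{tbI} contains exactly one representative of each equivalence class in Class I.
\end{prop}

\begin{proof}
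The group $L^1$ acts simply transitively on the elements of a given nonzero norm.

(I-a) If $u\ne0$, normalize $\alpha=\alpha_u$. What remains is $z=\gamma/\alpha^3$ up to conjugation. If $u=0$ but $\alpha\ne0$, then $L$ is split, and exactly one transformation gives $\alpha=(1,0)$. With $\gamma=(c,d)$ this is the second row, where $d=0$ would give $R=0$. If $\alpha=0$, then $R=v(v-1)^3$, so $v\ne0$ and $\gamma=v^{-1}\alpha_v^3\omega^k$ for some $k$. Scaling reduces $k$ modulo $\gcd(3,\ell)$, and conjugation acts on this residue by $k\mapsto-k$.

(I-b) Normalize $\alpha=\alpha_u$. Conjugation changes the sign of $\sigma$.

(I-c) If $v=\N\beta\ne0$, scaling leaves $\beta\in\{\alpha_v,\alpha_v\omega\}$. Conjugation interchanges these two orbits exactly when $\zeta_v$ is a nonsquare in $L^1$. This happens exactly when $v$ is a nonsquare, because $\zeta_v^{\ell/2}=v^{(q-1)/2}$ for both $L$. If $\N\beta=0$, then either $\beta=0$, or $L$ is split and $\beta$ reduces to $(0,c)$ with a unique $c\in\cC_2$.

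(I-d) If $b\ne0$, exactly one scaling gives $b=c$. If $b=0$, then $c$ is defined modulo cubes.
\end{proof}

\section{Class II}\label{sII}

A double root of $H(f)$ is rational by our assumption on $K$, and we move it to $\infty$. Then $H(f)$ is a nonzero constant. By Lemma~\ref{cov}, only affine substitutions $tX+s$ can relate two such pencils.

\subsection{Class II with $p\ne2$}
For a monic cubic $g=X^3+b_2X^2+b_1X+b_0$ and $e\in K$, put
\[
f_{g,e}=\frac{g'^2+e}{g}-8X .
\]
We shall use the identity
\begin{equation}\label{dup}
g'^2-(8X+4b_2)g=X^4-2b_1X^2-8b_0X+b_1^2-4b_0b_2 .
\end{equation}
Its right side is the numerator in the duplication formula on the curve $Y^2=g(X)$.

\begin{lem}\label{const}
Let $p\ne2$. Up to translation, the pencils $\cS(f)$ with $\deg f=4$ and $H(f)$ constant are the following:
\begin{itemize}
\item[(i)] $\cS(f_{g,e})$ with $\gcd(g,g'^2+e)=1$, for which $H=2e$;
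\item[(ii)] $\langle X^4+a_1X+a_0,\,X^2\rangle$ with $a_0\ne0$, for which $H=-a_1$.
\end{itemize}
The point $\infty$ is unramified in \textup{(i)} and ramified in \textup{(ii)}.
\end{lem}

\begin{proof}
Choose a monic basis $P=X^4+\sum_{i<4}a_iX^i$, $Q=\sum b_iX^i$ with $j=\deg Q<4$ and $a_j=0$. The ramification index at $\infty$ is $4-j$. The form $H$ is constant if and only if $8\pi_{04}=\pi_{13}$ and $2\pi_{14}=\pi_{23}$.

If $j=3$, these equations say $a_1=-8b_0$ and $a_2=-2b_1$. By \eqref{dup} we obtain (i), with $g=Q$ and $e=a_0-b_1^2+4b_0b_2$. Moreover $H=2a_0-a_1b_2+a_2b_1=2e$.

If $j=2$, translate so that $b_1=0$. The equations then say $b_0=a_3=0$, which is (ii).

If $j\le1$, then $\pi_{23}=0$ forces $b_1=0$. Then $\pi_{13}=0$ forces $b_0=0$, which is impossible.
\end{proof}

\begin{thm}\label{TII}
For $p\ne2$, Class II is the disjoint union of the subclasses represented by
\begin{itemize}
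\item[(II-a)] $f_{g,e}$, where $e\ne0$ and $e^3+\bigl((b_2^2-3b_1)e+\operatorname{disc}g\bigr)^2\ne0$;
\item[(II-b)] $(X^4+cX+c)/X^2$, where $c\in K^*$.
\end{itemize}
We have $f_{g,e}\sim f_{\tilde g,\tilde e}$ if and only if $\tilde g=t^{-3}g(tX+s)$ and $\tilde e=t^{-4}e$ for some $t\in K^*$, $s\in K$. The functions in \textup{(II-b)} are pairwise inequivalent.
\end{thm}

\begin{proof}
Apply Lemma~\ref{const}. In case (i), the pencil determines $g$ and $e$, and $tX+s$ transforms them as stated. The values $\delta_1,\delta_2,\delta_3$ of $g'$ at the roots of $g$ have elementary symmetric functions $b_2^2-3b_1$, $0$ and $-\operatorname{disc}g$. Hence the expression in (II-a) equals $\prod(\delta_i^2+e)$, the resultant of $g$ and $g'^2+e$.

In case (ii), $a_0a_1\ne0$, and only scalings preserve the form of the pencil. They send $(a_1,a_0)$ to $(t^{-3}a_1,t^{-4}a_0)$. Exactly one of them makes the two coefficients equal.
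\end{proof}

\subsection{Class II with $p=2$}

\begin{thm}\label{TII2}
For $p=2$, each function in Class II is equivalent to exactly one of the following:
\begin{itemize}
\item[(i)] $Q+cX/Q$, where $Q=X^2+bX+c$, $b,c\in K$ and $c\ne0,b^3$;
\item[(ii)] $Q+e/Q$, where $Q=X^2+X+c$, $e\in K^*$, and $c$ runs through a transversal of $\{s^2+s:s\in K\}$ in $K$;
\item[(iii)] $(X^4+X^2+e)/X$, where $e\in K^*$.
\end{itemize}
\end{thm}

\begin{proof}
Now $H=\pi_{12}+\pi_{13}X+\pi_{23}X^2$. It is a nonzero constant exactly when the pencil lies in $\langle1,X,X^2,X^4\rangle$ and $\pi_{12}\ne0$. So the monic member $Q$ of least degree has degree one or two.

If $Q=X^2+bX+c$, the pencil is $\langle Q^2+kX+e,\,Q\rangle$ for unique $k,e$. The condition $\pi_{12}\ne0$ reads $k\ne b^3$. The substitution $tX+s$ replaces $Q$ by $t^{-2}Q(tX+s)$, and $kX+e$ by $t^{-4}(k(tX+s)+e)$.

If $k\ne0$, a unique translation gives $e=0$. Coprimality then means $c\ne0$, and a unique scaling gives $k=c$. This is (i). If $k=0$, then $be\ne0$. A unique scaling gives $b=1$, after which translations add $s^2+s$ to $c$. This is (ii).

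If $\deg Q=1$, a unique translation gives the pencil $\langle X^4+aX^2+e,\,X\rangle$, where $ae\ne0$. Since $K$ is perfect, a unique scaling gives $a=1$.
\end{proof}

\section{Class III}\label{sIII}

\subsection{Class III with $p\ne2$}

\begin{thm}\label{TIII}
Let $p\ne2$. Up to equivalence, Class III consists of the functions $f_{g,0}$ with $g$ separable and $X^2+aX^{-2}$ with $a\in K^*$. Each has six ramification points, which its fibers divide into three pairs. Two functions in Class III are equivalent if and only if there is a Galois-equivariant bijection between their ramification points that maps pairs to pairs.
\end{thm}

\begin{proof}
The first assertion follows from Lemma~\ref{const}. Over $\overline K$ we may move a ramification point to $\infty$. The lemma then shows that every function in Class III is equivalent over $\overline K$ to $f_0=X^2+X^{-2}$. The pairs of $f_0$ are $\{0,\infty\}$, $\{\pm1\}$ and $\{\pm i\}$, where $i^2=-1$. The six ramification points of any $P/Q$ in Class III are thus the distinct roots of the sextic form $P'Q-PQ'$. In particular they are separable over $K$.

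Let $\Omega\cong C_2\wr S_3$ be the group of the $48$ permutations of the ramification points of $f_0$ that map pairs to pairs. Let $\iota$ be its central element, which interchanges the two points of each pair. The stabilizer $\Gamma$ of $\cS(f_0)$ in $\pgl(2,\overline K)$ embeds in $\Omega$. It contains $iX$ and $(X+1)/(X-1)$, so it is transitive and has order at least $24$. A degree one map that interchanges $0,\infty$ and also $1,-1$ equals $-1/X$, which fixes $i$. Hence $\iota\notin\Gamma$ and
\[
\Omega=\Gamma\times\langle\iota\rangle .
\]

Let $\beta$ be a bijection as in the statement. Interchanging the points of each pair commutes with the Galois action. After composing with this interchange if necessary, $\beta$ is induced by a degree one map $\phi$ that carries one pencil to the other. Since $\phi$ is determined by its values on the six points, it is defined over the separable closure and is Galois invariant. So $\phi\in\pgl(2,K)$. The converse is clear.
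\end{proof}

For odd $q$, use the notation of Section~\ref{choices} and put
\[
h_{L,k}=\begin{cases}X^2+\nu^kX^{-2}&\text{if $L$ is split},\\
\xi^k\mu^2+\xi^{kq}\mu^{-2}&\text{if $L=\f_{q^2}$}.\end{cases}
\]
The second function lies in $\f_q(X)$ because $\bar\mu=1/\mu$.

\begin{prop}\label{PIII}
For odd $q$, Class III consists of five equivalence classes. They are represented by $h_{L,0},h_{L,1},h_{L,2}$ for the $L$ with $4\mid\ell$, by $h_{L,1}$ for the other $L$, and by $f_{g,0}$ for one irreducible cubic $g$.
\end{prop}

\begin{proof}
Write $\cS(f)=\cS(f_0)^\phi$ over $\overline\f_q$. Transported by $\phi$, the action of the Frobenius map $\mathrm{Fr}$ on the ramification points of $f$ becomes
\[
(\phi\circ\mathrm{Fr}(\phi)^{-1})\circ\mathrm{Fr}\in\Gamma\cdot\mathrm{Fr}\subset\Omega .
\]
This coset does not depend on $f$. It contains five of the ten conjugacy classes of $\Omega$. By Theorem~\ref{TIII} there are at most five equivalence classes. It remains to see that Frobenius has different cycle types for the five functions.

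In the coordinate $Z=\mu(X)$, the ramification points of $h_{L,k}$ are $0$, $\infty$ and the roots of $Z^4=\omega^k$. Frobenius acts by $Z\mapsto Z^{1+\ell}$ for split $L$, and by $Z\mapsto Z^{1-\ell}$ otherwise. If $4\mid\ell$, it multiplies the four roots by an element of order $1,4,2$ for $k=0,1,2$. If $\ell\equiv2\pmod4$ and $k=1$, then $Z^{2\ell}=-1$ and $(iZ)^\ell=-Z^\ell$, so it acts on them as two transpositions. The four cycle types are therefore
\[
1^6,\ 1^24,\ 1^22^2,\ 2^3\quad(q\equiv1\bmod4),\qquad
1^42,\ 2\cdot4,\ 2^3,\ 1^22^2\quad(q\equiv3\bmod4).
\]
Finally, translating a root $r$ of $g$ to $0$ in \eqref{dup} shows that $\cS(f_{g,0})$ contains $((X-r)^2-g'(r))^2$ over $\overline\f_q$. For irreducible $g$, Frobenius thus permutes the three pairs cyclically, and all its cycle lengths are divisible by three.
\end{proof}

\subsection{Class III with $p=2$}
This class turns out to consist of the polynomials, whose classification over $\f_q$ is also in \cite{Hou}.

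\begin{thm}\label{TIII2}
For $p=2$, each function in Class III is equivalent to exactly one of
\[
X^4,\quad X^4+X^2,\quad X^4+X^3+aX\ (a\in K),\quad X^4+b(X^2+X)\ (b\in K^*),\quad X^4+cX,
\]
where $c$ runs through a transversal of the cubes in $K^*$.
\end{thm}

\begin{proof}
The equations $\pi_{12}=\pi_{13}=\pi_{23}=0$ say that $\cS(f)$ meets $\langle1,X^4\rangle$ nontrivially. As $K$ is perfect, this space consists of the fourth powers of linear forms. So $H(f)=0$ exactly when $f$ is equivalent to a polynomial $X^4+a_3X^3+a_2X^2+a_1X$.

Unless $f\sim X^4$, the fourth power in $\cS(f)$ is unique up to a scalar, and only affine substitutions remain. If $a_3\ne0$, a unique such substitution gives $a_3=1$ and $a_2=0$. If $a_3=0$, translations act trivially, and scalings give $(a_2,a_1)\mapsto(t^2a_2,t^3a_1)$. This leads to the other forms.
\end{proof}

\section{Summary of the Classification}\label{sS}

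\begin{table}[ht]
\caption{Classes II and III. Parameters lie in $\f_q$. For $p\ge5$, rows II-a are subject to $e^3+(4b^3+27c^2+3be)^2\ne0$.}\label{tbII}
\renewcommand{\arraystretch}{1.4}\small\centering
\begin{tabular}{c|c|l|l}
\hline
class&$p$&representative&parameters\\ \hline
II-a&$\ge5$&$f_{g,e}$, \ $g=X^3+bX+c$&$e=c\ne0$\\
&&&$c=0$, $b\in\cC_2$, $e\ne0$\\
&&&$b=c=0$, $e\in\cC_4$\\ \cline{2-4}
&$3$&$X+(X^2+e)/(X^3+X^2+c)$&$e\ne0$, $e^3+(e-c)^2\ne0$\\
&&$X+k/(X^3+bX+c)$&$(b,c)=(-1,0),(-1,\tau),(-\nu,0)$; $k\ne0,b^2$\\
&&$X+k/X^3$&$k\in\cC_4$\\ \hline
II-b&odd&$(X^4+cX+c)/X^2$&$c\ne0$\\ \hline
II&$2$&$Q+cX/Q$, \ $Q=X^2+bX+c$&$c\ne0,b^3$\\
&&$Q+e/Q$, \ $Q=X^2+X+c$&$c\in\{0,\tau\}$, $e\ne0$\\
&&$(X^4+X^2+e)/X$&$e\ne0$\\ \hline
III&odd&$h_{L,k}$, both $L$&$k=0,1,2$ if $4\mid\ell$; $k=1$ otherwise\\
&&$f_{g,0}$&one monic irreducible cubic $g$\\ \cline{2-4}
&$2$&$X^4$; \ $X^4+X^2$; \ $X^4+X^3+aX$&$a$ arbitrary\\
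&&$X^4+b(X^2+X)$; \ $X^4+cX$&$b\ne0$; \ $c\in\cC_3$\\ \hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{PI} and \ref{PIII} and Theorems~\ref{TII}, \ref{TII2} and \ref{TIII2}, it remains only to normalize the pairs $(g,e)$ in (II-a).

Let $p\ge5$. A unique translation gives $g=X^3+bX+c$. Scalings then act by $(b,c,e)\mapsto(t^2b,t^3c,t^4e)$. If $c\ne0$, a unique scaling gives $e=c$. If $c=0\ne b$, we reduce $b$ to $\cC_2$, and the remaining scalings $t=\pm1$ fix $e$. If $b=c=0$, we reduce $e$ to $\cC_4$.

Let $p=3$. If $b_2\ne0$, a unique affine substitution gives $g=X^3+X^2+c$. Otherwise $g=X^3+bX+c$ and $f_{g,e}=X+k/g$, where $k=b^2+e\ne0,b^2$. Scale so that $b\in\{0,-1,-\nu\}$. Translations add $s^3+bs$ to $c$. This map is bijective for $b=0$ and $b=-\nu$, so there we may take $c=0$. For $b=-1$ its image is the kernel of the absolute trace, and the scaling $t=-1$ leaves $c\in\{0,\tau\}$. The parameter $k$ is now fixed if $b\ne0$, and is defined modulo fourth powers if $b=0$.
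\end{proof}

We next count the entries. The totals give the value of $\mathfrak N(q,4)$ independently of \cite{Hou}.

\begin{prop}
The numbers of equivalence classes are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
&p\ge5&p=3&p=2\\ \hline
\textup{I-a}&q^3-q^2-q+1&q^3-q^2-2q+3&q^3-q-1\\
\textup{I-b}&q^2-q&q^2-q&0\\
\textup{I-c}&3q-3&3q-3&0\\
\textup{I-d}&q-1+\kappa_3&q&0\\
\textup{II}&q^2+q-5+\kappa_4&q^2+2q-6+\kappa_4&q^2+q-2\\
\textup{III}&5&5&2q+1+\kappa_3\\ \hline
\textup{total}&q^3+q^2+3q-3+\kappa_3+\kappa_4&q^3+q^2+3q-1+\kappa_4&q^3+q^2+2q-2+\kappa_3
\end{array}
\]
\end{prop}

\begin{proof}
Only I-a and II-a need an argument; the other rows can be read from the tables.

(I-a) Call $(u,v,w)\in\f_q^3$ admissible if $(8m+9)R\ne0$, and use $(u,m,y)$ as coordinates. For odd $q$, the discriminant of $R$ in $y$ is $(8m+9)^3$, so there are $q(q-1)^2$ admissible triples. For even $q$, $R$ is monic and linear in $y$, so there are $q^2(q-1)$. By Table~\ref{tbI}, each admissible triple belongs to exactly one class, with two kinds of exceptions.

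First, if $u\ne0$ and $z\in\f_q$, both algebras $L$ occur, which gives one extra class. With $k=uz$ we have $(v,w)=(uk^2,2u^2k)$ and
\[
8m+9=1-8u(1-k^2),\qquad R=u\bigl(u(k+3)^2-1\bigr)\bigl(u(k-1)^3-k\bigr)^2 .
\]
The excluded pairs $(u,k)\in\f_q^*\times\f_q$ thus lie on three curves. In the order displayed, these have $q-2$, $q-1$ and $q-2$ points, except that the first is empty for $p=2$. Any two of them can meet only where $(3k+1)^2=0$. Hence they share the single point $(9/64,-1/3)$ if $p\ge5$, and are disjoint if $p\le3$. For $p\ge5$, $p=3$ and $p=2$, the numbers of extra classes are therefore $q^2-4q+7$, $q^2-4q+5$ and $q^2-3q+3$.

Second, let $u=w=0$. The admissible values are $v\ne0,1$ with $8v\ne-1$. Each gives three classes if $p\ne3$ and two if $p=3$. This adds $2(q-3)$, $q-2$ and $2(q-2)$ classes, respectively.

(II-a) Let $p\ge5$. There are $q(q-1)$ scaling orbits of triples $(b,c,e)$ with $ce\ne0$. Suppose that $g$ and $g'^2+e$ have a common root $r$. A second common root $r'$ would give $r+r'=2r''$ for the third root $r''$ of $g$, and hence $r''=0=c$. So $r\in\f_q^*$, and we scale to $r=1$. The excluded orbits are then those of $(b,-1-b,-(3+b)^2)$ with $b\ne-1,-3$. The first row thus has $q^2-2q+2$ entries. In the second row the resultant is $(e+b^2)(e+4b^2)^2$, which leaves $2(q-3)$ entries. The third has $\kappa_4$.

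For $p=3$, the equation $e^3+(e-c)^2=0$ has $q-1$ solutions with $e\ne0$. So the three rows have $(q-1)^2$, $3(q-2)$ and $\kappa_4$ entries.
\end{proof}

\section{A Reduction in Degree Five}\label{s5}

Assume $p=0$ or $p\ge7$. We use Sylvester's method of apolar forms; for the invariant theory of complex pencils of quintics, see \cite{Meu}. The pairing
\[
(F,G)=\sum_{j=0}^5(-1)^jj!\,(5-j)!\,F_jG_{5-j}
\]
on $V_5$ is nondegenerate and is invariant up to scalars. It satisfies $((X-r)^5,G)=-120\,G(r)$. For $0\ne C\in V_d$, let $U_C=(CV_{5-d})^\perp$. Over $\overline K$, this space has the basis $(X-r)^{5-j}$, where $r$ is a root of $C$ and $0\le j<\operatorname{mult}_rC$. For $r=\infty$, read $X^j$.

For $f$ of degree five, put $A(f)=\{C\in V_4:CV_1\subset\cS(f)^\perp\}$. This space is defined by four linear equations, so it is nonzero. Also $A(f\circ\phi)=A(f)^\phi$.

\begin{thm}\label{T5}
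Every $f\in K(X)$ of degree five is of exactly one of the following types.
\begin{itemize}
\item[(a)] $A(f)=CV_{4-d}$ for a form $C$ of degree $d\in\{2,3,4\}$. Then $\cS(f)\subset U_C$. The orbit of $C$ up to scalars is an invariant. Two functions with the same $C$ are equivalent if and only if their pencils are related by the stabilizer $\Gamma_C$ of $\langle C\rangle$ in $\pgl(2,K)$.
\item[(b)] $A(f)=\cS(h)$ with $\deg h=4$. The classes of such $f$ correspond bijectively, through $\cS(f)=(V_1\cS(h))^\perp$, to the classes of those $h$ for which this pencil has no common root.
\item[(c)] $A(f)$ is a pencil whose greatest common divisor is a linear form. Then $f\sim X^5+aX^3+bX^2+cX$, with $(a,b,c)$ unique up to $(t^2a,t^3b,t^4c)$, $t\in K^*$.
\end{itemize}
\end{thm}

\begin{proof}
Let $A=A(f)$, $k=\dim A$ and $B=\{F\in V_3:V_1F\subset A\}$. Since $V_1A=A+XA\subset\cS(f)^\perp$,
\[
k<\dim V_1A=2k-\dim B\le4 .
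\]
If $k=1$, then $A=\langle C\rangle$. If $k=2$ and $B\ne0$, then $A=CV_1$. If $k=3$, then $\dim B=2$ and $V_1B=A$. The same dimension formula for $B$ then gives $B=CV_1$, so $A=CV_2$. In these cases $V_1A=CV_{5-d}$, and (a) follows from the covariance of $A$.

In the remaining case, $k=2$ and $\cS(f)=(V_1A)^\perp$. A common quadratic factor $C$ of $A$ would give $V_1A=CV_3$ and $A\supset CV_2$, which is impossible.

If the greatest common divisor is linear, its root is rational and gives a fifth power in $\cS(f)$. So $f$ is equivalent to a polynomial. There is no second fifth power, since that would give $k=3$. Hence only affine substitutions remain, and (c) follows.

Otherwise $A=\cS(h)$. Conversely, for any $h$ of degree four, $V_1\cS(h)$ has dimension four. Its orthogonal complement is a pencil whose space $A$ contains $\cS(h)$. This $A$ cannot be $CV_2$, so it equals $\cS(h)$. This proves (b).
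\end{proof}

In type (a), $C$ has at least two distinct roots, since otherwise $U_C$ has a common root. Over $\f_q$ this leaves the following possibilities, where $Z=\mu(X)$ as in Section~\ref{sI}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\text{multiplicities in }C&U_C&\Gamma_C\\ \hline
(1,1,1,1),\ (1,1,1)&\langle(X-r)^5:C(r)=0\rangle&\text{order at most }12\\
(2,1,1)&\langle1,X,X^4+2cX^2,X^5+10cX^3\rangle,\ c\in\cC_2&\pm X\\
(2,2)&\langle1,Z,Z^4,Z^5\rangle&tZ^{\pm1},\ t\in L^1\\
(3,1)&\langle1,X,X^2,X^5\rangle&tX,\ t\in\f_q^*\\
(2,1)&\langle1,X,X^5\rangle&tX,\ t\in\f_q^*\\
(1,1)&\langle1,Z^5\rangle&tZ^{\pm1},\ t\in L^1
\end{array}
\]
Squarefree cubics form three orbits, one for each factorization type. Representatives of the squarefree quartics and their stabilizers are listed in \cite[Table~3]{KPP}. Theorem~\ref{T5} is weaker than Theorem~\ref{main}, because it leaves one pencil to be chosen from each orbit of $\Gamma_C$.

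\section{An Example}

\begin{exmp}\rm
For $q=2$, the tables give fifteen classes. After simplifying on the left, they have the following representatives.

\medskip
Class I:
\[
\frac{X^4+X+1}{X^4+X^3},\quad \frac{X^4+X+1}{X^4+X^3+1},\quad X^2+\frac1{X^2+X+1},\quad \frac{X}{X^4+X^3+1},\quad \frac{X^4+X}{X^4+X^3+1}.
\]

Class II:
\[
X^2+\frac{X}{X^2+1},\quad X^2+X+\frac1{X^2+X},\quad X^2+X+\frac1{X^2+X+1},\quad \frac{X^4+X^2+1}{X}.
\]

Class III:
\[
X^4,\quad X^4+X,\quad X^4+X^2,\quad X^4+X^2+X,\quad X^4+X^3,\quad X^4+X^3+X.
\]
The orbits of their pencils under $\pgl(2,\f_2)$ have lengths $6,3,3,6,6$; $\,6,3,3,6$; and $1,3,3,3,6,6$. These add up to $2^6$, the number of subfields of index four in $\f_2(X)$ \cite[\S2]{Hou}.
\end{exmp}

\end{document}
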